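\documentclass[12pt]{amsart}
\usepackage[total={6.5in,8.75in}, top=1.2in, left=1.0in, includefoot]{geometry}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\head}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\smallskip}
\newcommand{\num}[1]{\medskip\noindent(\textbf{#1})}
\newcommand{\stat}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Algebraicity of Frobenius and the origin of convergent $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth affine curve over a finite field of characteristic $p$. By a theorem of Abe, an irreducible overconvergent $F$-isocrystal on $X$ has algebraic Frobenius eigenvalues after a constant twist, and so do its convergent subquotients. We show that the converse fails on every such $X$. There are convergent $F$-isocrystals, pure and with Frobenius polynomials over one number field, which have no $\ell$-adic companion and share no constituent with an overconvergent $F$-isocrystal on any cover of $X$. Some come from $p$-divisible groups all of whose closed fibres are the $p$-divisible groups of abelian varieties. For unit roots of rank two and weight $w$ on $\A^1_{\F_p}$ we find the exact threshold: there is a continuum of examples with logarithmic decay $w/2$, and only countably many objects decay faster. We also prove that a $p$-adic character whose Frobenius values are Weil numbers in one number field has finite geometric monodromy unless its conductors grow doubly exponentially.
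\end{abstract}

\maketitle

\head{\S1. Introduction}

Let $X$ be a smooth, geometrically connected, affine curve over a finite field $\F_q$ of characteristic $p$, and let $\pi$ be its fundamental group. For a closed point $x$, write $d_x$ for its degree, $q_x=q^{d_x}$, and $F_x\in\pi$ for a Frobenius element. A convergent $F$-isocrystal $\cE$ on $X$ with coefficients in $\overline{\Q}_p$ has a characteristic polynomial of Frobenius $P_x(\cE,T)$ at every $x$ (see \cite{Ked}). We call $\cE$ \emph{algebraic} if these polynomials have algebraic coefficients, and \emph{uniformly algebraic} if the coefficients lie in one number field. We say that $\cE$ is \emph{of Weil type}, of weight $w$, if there is an integer $a\geq 0$ such that for every $x$ and every root $\alpha$ of $P_x(\cE,T)$, the number $q_x^a\alpha$ is an algebraic integer and all complex conjugates of $\alpha$ have absolute value $q_x^{w/2}$. A \emph{companion} of an algebraic $\cE$ is a lisse $\ell$-adic Weil sheaf ($\ell\neq p$) or an overconvergent $F$-isocrystal with the same Frobenius polynomials, for some embedding of $\overline{\Q}$ in the coefficient field.

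\medskip
The familiar algebraic $F$-isocrystals which are not overconvergent are subquotients of overconvergent ones. An example is the unit root part of the cohomology of a non-isotrivial family of ordinary elliptic curves. Grubb, Kedlaya and Upton note that an algebraic convergent $F$-isocrystal need not be uniformly algebraic, and they leave open whether anything worse than their example can occur (see \cite[Question 10.6]{GKU}). We shall consider the problem in the following two forms.

\stat{Question 1.1.} Is every irreducible algebraic convergent $F$-isocrystal on $X$ a subquotient of an overconvergent one, at least after shrinking $X$ and passing to a finite cover?

\stat{Question 1.2.} Does a uniformly algebraic convergent $F$-isocrystal of Weil type have companions? If it is irreducible, is it overconvergent?

\medskip\noindent
Two theorems make these questions natural. The first says that over a number field, algebraicity of Frobenius forces an abelian representation to come from geometry. The second describes the overconvergent category.

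\stat{Theorem 1.3.} (Serre \cite{Serre}, Waldschmidt \cite{Wal}, Henniart \cite{Hen}) Let $\chi$ be a $p$-adic character of the absolute Galois group of a number field, with algebraic values at almost all Frobenius elements. Then a power of $\chi$ is attached to an algebraic Hecke character. If the values lie in one number field, so is $\chi$.

\stat{Theorem 1.4.} (Abe \cite{Abe}, with Lafforgue \cite{Laf}) On a smooth curve over a finite field, every irreducible overconvergent $F$-isocrystal is a constant twist of one with determinant of finite order. Those of rank $r$ with determinant of finite order correspond bijectively to the cuspidal automorphic representations of $\GL_r$ which are unramified on the curve and have central character of finite order. They are uniformly algebraic and have $\ell$-adic companions. Every algebraic lisse $\ell$-adic sheaf has an overconvergent companion.

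\stat{Remark 1.5.} Other necessary conditions for overconvergent origin are known. The unit root part of an overconvergent object has logarithmic decay (Dwork and Sperber \cite{DS}), and in rank one its ramification grows at most exponentially (Kramer-Miller \cite{KM}). Wan \cite{Wan} constructed $p$-adic representations whose $L$-functions are not $p$-adically meromorphic. None of these results concerns the algebraicity of Frobenius eigenvalues.

\medskip
We answer Questions 1.1 and 1.2 in the negative, and we measure how much control on decay or ramification is needed to exclude the counterexamples. A representation $\rho:\pi\to\GL_g(\Z_p)$ defines a unit root convergent $F$-isocrystal $\cU(\rho)$. We call $\rho$ \emph{exotic} if $\cU(\rho)$ has no constituent in common with an overconvergent $F$-isocrystal, even after a non-constant base change (Definition 3.2). Our results are these.

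\begin{enumerate}
\item (Theorem 3.8) On every $X$ there are exotic representations $\rho:\pi\to\SL_2(\Z_p)$ with open geometric monodromy, such that $\cU(\rho)$ is of Weil type and has Frobenius polynomials over a real quadratic field. There are also exotic characters $\chi$ for which the degrees $[\Q(\chi(F_x)):\Q]\in\{1,2,\dots,\infty\}$ are prescribed arbitrarily.
\medskip
\item (Theorem 3.13) Let $X=\A^1_{\F_p}$ and $w\geq1$. Consider the characters $\chi:\pi\to\Z_p^\times$ for which $\cU(\chi)\oplus\cU(\chi)^\vee(-w)$ is pure of weight $w$ with Frobenius polynomials in $\Z[T]$. Only countably many have decay (Definition 3.11) greater than $w/2$. A continuum of them are exotic and have decay exactly $w/2$. For $w\geq 2$ these can be taken with conductor $O(p^n)$ modulo $p^n$.
\medskip
\item (Theorem 3.14) Let $\chi$ be a $p$-adic character of $\pi$ such that $\cU(\chi)$ is uniformly algebraic and of Weil type. Then either $\chi$ has finite geometric monodromy, or its conductor modulo $p^n$ grows at least doubly exponentially in $n$. The second case occurs, with doubly exponential growth. This is the part of Theorem 1.3 that survives in characteristic $p$.
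\medskip
\item (Theorem 4.1) On every $X$ and for every $g\geq 1$ there is a continuum of $p$-divisible groups $\cG$ of height $2g$, each closed fibre of which is the $p$-divisible group of an abelian variety over the residue field, but whose $L$-functions are transcendental over $\Q(T)$. No non-constant pullback of $\cG$ has a non-zero map to or from the $p$-divisible group of an abelian scheme.
\end{enumerate}

\stat{Remark 1.6.} We do not decide whether the countably many characters in (2) with decay greater than $w/2$ are of overconvergent origin. The isocrystals with rational Frobenius polynomials in (2) and (4) are reducible; the irreducible ones of Weil type in (1) have quadratic coefficients.

\medskip\noindent
Here is an outline of the proofs. We build $\rho$ modulo successive powers of $p$. Modulo $p^n$, the requirement that $\rho(F_x)$ have a Weil polynomial is a constraint at only finitely many points $x$, so at each step it is enough to control finitely many Frobenius classes. This strategy is due to Khare, Larsen and Ramakrishna \cite{KLR}, who used it over $\Q$ at the cost of infinitely many ramified primes. On an affine curve in characteristic $p$ no new points need ramify: Artin--Schreier theory puts the whole cost into wild ramification at infinity. The construction can be made to branch infinitely often, whereas Theorem 1.4 allows only countably many representations of overconvergent origin. This gives (1) and (4). For (3) we count Weil numbers and apply Weil's bound.

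For (2), suppose that two of the characters agree modulo $p^n$ but not modulo $p^{n+1}$. Their traces are integers of size $O(p^{wd_x/2})$, so the characters agree exactly at all points of degree up to about $2n/w$. Their ratio modulo $p^{n+1}$ is an Artin--Schreier character, given by a polynomial whose degree is controlled by the decay. We are led to the following question.

\stat{Q:} Up to which degree can all closed points of $\A^1_{\F_p}$ split in a non-trivial cover $y^p-y=B(t)$ with $\deg B=m$?

\medskip\noindent
Weil's bound gives $2\log_p m+O(1)$, which would prove countability only for decay greater than $w$. We show that the answer is $(1+o(1))\log_p m$ (Theorem 2.2), and this yields the exact threshold.

\medskip
Section 2 answers question \textbf{Q} by an elementary argument on base $p$ expansions. Section 3 contains the construction and the proofs of (1), (2) and (3). Section 4 applies the construction to $p$-divisible groups and proves (4).

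\head{\S2. Traces of polynomials over finite fields}

\num{2.1} Call a polynomial or power series $\sum b_it^i$ \emph{reduced} if $b_i=0$ whenever $i>0$ and $p\mid i$. For $B\in\F_p[t]$ and a closed point $x$ of $\A^1_{\F_p}$, let $\Tr B(x)\in\F_p$ be the trace of the image of $B$ in the residue field of $x$. It vanishes if and only if $x$ splits in $y^p-y=B(t)$. Replacing a monomial $t^{pi}$ by $t^i$ changes no trace, so we may confine ourselves to reduced polynomials.

\stat{Theorem 2.2.} Let $L\geq1$ be an integer and let $B\in\F_p[t]$ be non-zero and reduced, of degree less than $p^L$. Then $\Tr B(x)\neq0$ for some closed point $x$ of degree at most $L+2\sqrt{L}+1$.

\stat{Proof.} Suppose not, and write $B=\sum b_it^i$. The point $t=0$ shows that $b_0=0$. After decreasing $L$, we may assume that $\deg B$ has exactly $L$ digits in base $p$.

For a word $W=w_0w_1\cdots w_{d-1}$ in the digits $0,\dots,p-1$, put $[W]=\sum_j w_jp^j$ and $\beta(W)=b_{[W]}$. The function $\beta$ has three properties:
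\begin{enumerate}
\item[(i)] $\beta(W)=0$ if $w_0=0$;
\item[(ii)] $\beta(W)$ does not change when final zeros are deleted from $W$;
\item[(iii)] $\beta(W)=0$ if $W$ has length greater than $L$ after all final zeros are deleted.
\end{enumerate}
Let $s(W)$ be the sum of the values of $\beta$ on the $d$ cyclic rotations of $W$, counted with multiplicity. On $\F_{p^d}$, raising the function $z\mapsto z^{[W]}$ to the $p$-th power has the effect of rotating $W$. Hence for $d>L$ and $z\in\F_{p^d}$,
\begin{equation*}
\Tr_{\F_{p^d}/\F_p}B(z)=\sum_{W\text{ of length }d}s(W)\,z^{[W]}.
\end{equation*}
If $d\leq L+2\sqrt L+1$, the left side vanishes for all $z$. The right side is a polynomial of degree less than $p^d$. Therefore $s(W)=0$ for every word $W$ of length $d$ with $L<d\leq L+2\sqrt L+1$.

Since $p\nmid\deg B$, the word of length $L$ that represents $\deg B$ has the form
\begin{equation*}
c_1\,0^{g_1}\,c_2\,0^{g_2}\cdots c_{r-1}\,0^{g_{r-1}}\,c_r,
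\end{equation*}
where the $c_j$ are non-zero digits and $0^{g}$ is a block of $g\geq0$ zeros. Put $e=\lceil\sqrt L\,\rceil$ and $J=\{j<r: g_j\geq e\}$, so that $|J|\leq\sqrt L$. For $S\subset J$, form the word $W_S$ by adding one zero to the $j$-th block for each $j\in S$ and appending an $r$-th block $0^e$. Its length is $L+e+|S|$, so $s(W_S)=0$.

By (i) we have $s(W_S)=\sum_{j=1}^r\beta_j(S)$, where $\beta_j(S)$ is the value of $\beta$ on the rotation of $W_S$ which ends with $c_j$ followed by the whole $j$-th block. There are three cases.
\begin{enumerate}
\item If $j\in J$, then by (ii) the value $\beta_j(S)$ does not depend on whether $j\in S$. Hence $\sum_S(-1)^{|S|}\beta_j(S)=0$.
\item If $j\notin J$ and $j<r$, the rotation has length $L+e+|S|-g_j>L$ after its final zeros are deleted. So $\beta_j(S)=0$ by (iii).
\item If $j=r$, that length is $L+|S|$. So $\beta_r(S)=0$ for $S\neq\emptyset$, while $\beta_r(\emptyset)=b_{\deg B}$.
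\end{enumerate}
It follows that $0=\sum_{S\subset J}(-1)^{|S|}s(W_S)=b_{\deg B}$, a contradiction.\qed

\stat{Proposition 2.3.} Let $D\geq1$, and let $v_x\in\F_p$ be given for each closed point $x$ of $\A^1_{\F_p}$ of degree at most $D$. There is a reduced $B\in\F_p[t]$ of degree less than $2p^D$ with $\Tr B(x)=v_x$ for all these $x$.

\stat{Proof.} The degrees of these points add up to at most $p+\dots+p^D<2p^D$, and the trace from each residue field to $\F_p$ is onto. Apply the Chinese remainder theorem, and then reduce the polynomial as in (\textbf{2.1}).\qed

\stat{Remark 2.4.} The reduced polynomials of degree at most $4p^D$ form a space of dimension greater than $2p^D$. So one of them is non-zero and has trace zero at all points of degree at most $D$. The main term $L$ in Theorem 2.2 is thus optimal.

\head{\S3. $p$-adic representations with algebraic Frobenius}

\num{3.1} Let $X$ and $\pi$ be as in \S1, and let $\bar\pi\subset\pi$ be the geometric fundamental group. We fix an arithmetic Frobenius element $F_x\in\pi$ for each closed point $x$, and we fix one closed point $x_0$. All representations are continuous. By the theorem of Katz and Crew \cite{Crew}, $p$-adic representations of $\pi$ correspond to unit root convergent $F$-isocrystals, compatibly with tensor products and pullback. We use the contravariant form $\rho\mapsto\cU(\rho)$, so that $P_x(\cU(\rho),T)$ is the characteristic polynomial of $\rho(F_x)$. The twist $(-1)$ multiplies Frobenius eigenvalues at $x$ by $q_x$. The $L$-function of $\cE$ is
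\begin{equation*}
L(\cE,T)=\prod_x\ \prod_{P_x(\cE,\alpha)=0}(1-\alpha T^{d_x})^{-1}.
\end{equation*}
If $\cE$ has a companion, then $L(\cE,T)$ is a rational function, by the trace formula in \'etale or rigid cohomology.

\stat{Definition 3.2.} A representation $\rho:\pi\to\GL_g(\Z_p)$ is \emph{exotic} if the following holds. For every non-constant morphism $f:C\to X$ from a smooth connected curve over $\F_q$ and every overconvergent $F$-isocrystal $\cE$ on $C$, the convergent $F$-isocrystals $f^*\cU(\rho)$ and $\cE$ have no irreducible subquotient in common.

\medskip\noindent
An exotic representation has infinite geometric monodromy $\rho(\bar\pi)$, since otherwise $\cU(\rho)$ becomes constant on a finite cover.

\stat{Proposition 3.3.} Let $R$ be a set of pairwise non-conjugate representations $\pi\to\GL_g(\Z_p)$, each absolutely irreducible on every open subgroup of $\bar\pi$. Suppose that $\det\rho(F_{x_0})$ takes only countably many values for $\rho\in R$. Then all but countably many members of $R$ are exotic.

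\stat{Proof.} There are countably many morphisms $f:C\to X$ up to isomorphism, so we may fix one. The image of $\pi_1(C)$ is open in $\pi$. Hence $f^*\cU(\rho)$ is irreducible for $\rho\in R$.

Over a function field, the cusp forms of given rank, level and central character form a space of finite dimension, and there are countably many central characters of finite order. By Theorem 1.4 there are therefore countably many irreducible overconvergent $F$-isocrystals on $C$ up to constant twist. Each has finitely many convergent constituents. So there is a countable set of convergent $F$-isocrystals $\mathcal N$ with this property: if $\rho\in R$ violates Definition 3.2 for $f$, then $f^*\cU(\rho)$ is a constant twist of some $\mathcal N$. It remains to see that each $\mathcal N$ accounts for countably many $\rho$.

Let $H$ be the intersection of $\bar\pi$ with an open normal subgroup of $\pi$ contained in the image of $\pi_1(C)$. If $\rho$ and $\rho'$ give the same $\mathcal N$, their restrictions to $H$ are irreducible and isomorphic over $\overline{\Q}_p$. By Schur's lemma, $\rho'\cong\rho\otimes\eta$ for a character $\eta$ of $\pi/H$. The element $F_{x_0}$ topologically generates an open subgroup of $\pi/H$, and
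\begin{equation*}
\eta(F_{x_0})^g=\det\rho'(F_{x_0})/\det\rho(F_{x_0}).
\end{equation*}
So for fixed $\rho$ there are countably many possibilities for $\eta$, and hence for the isomorphism class of $\rho'$ over $\Q_p$. Finally, $\Q_p^g$ contains only countably many lattices.\qed

\num{3.4} Let $G$ be $\GL_g$ with $g\geq1$ or $\SL_g$ with $g\geq 2$. Let $K_n$ be the kernel of $G(\Z_p)\to G(\Z/p^n)$ and $\mathfrak g$ the Lie algebra of $G$ over $\F_p$. For $n\geq1$ we identify $\mathfrak g$ with $K_n/K_{n+1}$ by $\xi\mapsto1+p^n\xi$. Fix a basis $\xi_1,\dots,\xi_m$ of $\mathfrak g$. If $G=\GL_g$, choose it with $\tr\xi_1=1$.

\stat{Lemma 3.5.} Let $n\geq1$, let $\rho_n:\pi\to G(\Z/p^n)$ be a homomorphism, and let $\Sigma$ be a finite set of closed points. For $x\in\Sigma$ let $\gamma_x\in G(\Z/p^{n+1})$ lift $\rho_n(F_x)$. Then $\rho_n$ has a lift $\rho_{n+1}:\pi\to G(\Z/p^{n+1})$ such that $\rho_{n+1}(F_x)$ is conjugate to $\gamma_x$ under $K_n$ for all $x\in\Sigma$.

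\stat{Proof.} Regard $\mathfrak g$ as an $\F_p$-local system on $X$ through the adjoint action of $\rho_n$. By \'etale descent, $\mathcal M=\mathfrak g\otimes_{\F_p}\mathcal O_X$ is a vector bundle. There is an Artin--Schreier sequence of \'etale sheaves
\begin{equation*}
0\longrightarrow\mathfrak g\longrightarrow\mathcal M\xrightarrow{\ \mathrm{Fr}-1\ }\mathcal M\longrightarrow0,
\end{equation*}
where $\mathrm{Fr}$ is the $p$-th power on $\mathcal O_X$. As $X$ is affine, $H^2(X,\mathfrak g)=0$ and $H^1(X,\mathfrak g)$ is the cokernel of $\mathrm{Fr}-1$ on $\Gamma(X,\mathcal M)$. The same holds for the reduced finite scheme $\Sigma$, and $\Gamma(X,\mathcal M)\to\Gamma(\Sigma,\mathcal M|_\Sigma)$ is onto. Since $H^2(\pi,\mathfrak g)$ injects into $H^2(X,\mathfrak g)$, we conclude that $H^2(\pi,\mathfrak g)=0$ and that
\begin{equation*}
H^1(\pi,\mathfrak g)\longrightarrow\prod_{x\in\Sigma}\mathfrak g/(F_x-1)\mathfrak g
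\end{equation*}
is onto. By the first fact, $\rho_n$ has some lift $\tilde\rho$. Write $\gamma_x=(1+p^nv_x)\tilde\rho(F_x)$ with $v_x\in\mathfrak g$. By the second fact, there is a cocycle $z$ with $z(F_x)-v_x\in(F_x-1)\mathfrak g$ for all $x\in\Sigma$. Take $\rho_{n+1}=(1+p^nz)\tilde\rho$.\qed

\stat{Definition 3.6.} For each closed point $x$, let $\Omega_x\subset G(\Z_p)$ be a subset stable under conjugation. The family $(\Omega_x)$ is \emph{eventually dense} if, for every $n$, the map $\Omega_x\to G(\Z/p^n)$ is onto for all but finitely many $x$. A homomorphism $\rho_n:\pi\to G(\Z/p^n)$ is \emph{admissible} if $\rho_n(F_x)$ lies in the image of $\Omega_x$ for every $x$.

\stat{Theorem 3.7.} Let $(\Omega_x)$ be eventually dense, let $N\geq1$, and let $\rho_N:\pi\to G(\Z/p^N)$ be admissible. There is a set $R$, of the cardinality of the continuum, of lifts $\rho:\pi\to G(\Z_p)$ of $\rho_N$ with the following properties.
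\begin{enumerate}
\item[(a)] $\rho(F_x)\in\Omega_x$ for every closed point $x$.
\item[(b)] $\rho(\bar\pi)$ contains $K_N$.
\item[(c)] For distinct $\rho,\rho'\in R$ there are $n\geq N$ and a closed point $y$ with $p^{n+1}\mid q_y$, such that $\rho(F_y)$ and $\rho'(F_y)$ are, in some order, congruent to $1$ and $1+p^n\xi_1$ modulo $p^{n+1}$, while $\rho(F_x)$ and $\rho'(F_x)$ are conjugate for all $x\neq y$ with $d_x\leq d_y$.
\item[(d)] $\rho$ is exotic.
\end{enumerate}

\stat{Proof.} We attach a lift to each sequence $(\epsilon_n)_{n\geq N}$ of zeros and ones. At stage $n\geq N$ we have an admissible $\rho_n$, a finite set $\Sigma_n$ of closed points, and elements $\omega_x\in\Omega_x$ lifting $\rho_n(F_x)$ for $x\in\Sigma_n$. These data depend only on $\epsilon_N,\dots,\epsilon_{n-1}$. We start with $\Sigma_N=\{x_0\}$ and any such $\omega_{x_0}$.

To pass to stage $n+1$, choose an integer $D$ such that:
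\begin{itemize}
\item $p^{n+1}$ divides $q^D$, and $D>d_x$ for all $x\in\Sigma_n$;
\item $\Omega_x\to G(\Z/p^{n+1})$ is onto whenever $d_x\geq D$;
\item there are $m+2$ distinct points $y,y_0,y_1,\dots,y_m$ of degree $D$ whose Frobenius elements lie in $\ker\rho_n$.
\end{itemize}
The first two conditions hold for all large $D$. The third holds for infinitely many $D$ by the Chebotarev density theorem. Let $\Sigma_{n+1}$ be the set of all points of degree at most $D$. At the $m+2$ special points, choose elements of the corresponding sets $\Omega_x$ with
\begin{equation*}
\omega_y\equiv1+\epsilon_np^n\xi_1,\qquad\omega_{y_0}\equiv1,\qquad\omega_{y_i}\equiv1+p^n\xi_i\ \ (1\leq i\leq m)\pmod{p^{n+1}}.
\end{equation*}
At the other points of $\Sigma_{n+1}\setminus\Sigma_n$, use admissibility to choose $\omega_x\in\Omega_x$ lifting $\rho_n(F_x)$. All these choices, except that of $\omega_y$, are made independently of $\epsilon_n$.

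Apply Lemma 3.5 to $\Sigma_{n+1}$ and the reductions of the $\omega_x$. After replacing each $\omega_x$ by a $K_n$-conjugate, we have $\rho_{n+1}(F_x)\equiv\omega_x\pmod{p^{n+1}}$ for $x\in\Sigma_{n+1}$. Points of degree greater than $D$ impose no condition modulo $p^{n+1}$, so $\rho_{n+1}$ is admissible. This completes the induction.

Let $\rho=\varprojlim\rho_n$. Every $x$ lies in some $\Sigma_n$. The product of the elements by which $\omega_x$ is subsequently conjugated converges, so $\rho(F_x)$ is conjugate to the element $\omega_x$ first chosen. This proves (a). It also proves (c), if we take for $n$ the first index at which the two sequences differ.

At stage $n$, the elements $F_{y_i}F_{y_0}^{-1}$ lie in $\bar\pi$ and map to $1+p^n\xi_i$ modulo $p^{n+1}$. So the closed group $\rho(\bar\pi)\cap K_n$ maps onto $K_n/K_{n+1}$ for every $n\geq N$, which gives (b).

By (c) the lifts are pairwise non-conjugate in $\GL_g(\Z_p)$. By (b) they are absolutely irreducible on open subgroups of $\bar\pi$. They all have the same determinant at $F_{x_0}$. By Proposition 3.3, we obtain (d) after discarding countably many of them.\qed

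\stat{Theorem 3.8.}
\begin{enumerate}
\item Let $E\subset\Q_p$ be a real quadratic field. There is a continuum of exotic representations $\rho:\pi\to\SL_2(\Z_p)$ with $\rho(\bar\pi)$ open, such that $\cU(\rho)$ is of Weil type, of weight $0$, and has Frobenius polynomials in $E[T]$.
\item Let $e_x\in\{1,2,\dots,\infty\}$ be given for each closed point $x$. Every character $\pi\to(\Z/p^N)^\times$ has a continuum of exotic lifts $\chi:\pi\to\Z_p^\times$ with $[\Q(\chi(F_x)):\Q]=e_x$ for all $x$.
\end{enumerate}

\stat{Proof.} (1) The prime $p$ splits in $E$ as $\mathfrak p\mathfrak q$, where $\mathfrak p$ corresponds to the given embedding. Let $\Omega_x$ be the set of $\gamma\in\SL_2(\Z_p)$ whose trace lies in the fractional ideal $\mathfrak q^{-d_x}$ and has absolute value at most $2$ at both real places of $E$. If $\alpha$ is an eigenvalue of such a $\gamma$, then $q_x\alpha$ is an algebraic integer and all conjugates of $\alpha$ have absolute value $1$.

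Every coset of $K_n$ contains a non-central element, and the trace map is a submersion there. So the traces of the coset include a non-empty open subset of $\Z_p$. By strong approximation, $\bigcup_d\mathfrak q^{-d}$ is dense in $\Z_p\times\mathbb R^2$. Hence the coset meets $\Omega_x$ as soon as $d_x$ is large. There are finitely many cosets, so $(\Omega_x)$ is eventually dense. The trivial homomorphism modulo $p$ is admissible because $1\in\Omega_x$. Now apply Theorem 3.7.

(2) For every $e\leq\infty$ there is an $\alpha\in\Z_p$ of degree $e$ over $\Q$. For finite $e$, take a root of a monic integer polynomial of degree $e$ which is Eisenstein at another prime and $p$-adically close to $(T-1)\cdots(T-e)$. The set $\alpha+\Z$ is dense in $\Z_p$. So the set $\Omega_x$ of units of degree $e_x$ is dense in $\Z_p^\times$ for every $x$, and every character modulo $p^N$ is admissible. Apply Theorem 3.7 with $G=\GL_1$.\qed

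\stat{Remark 3.9.} For $\rho$ as in (1), the isocrystal $\cU(\rho)$ is irreducible and has no companion. Otherwise Theorem 1.4 would give an overconvergent $F$-isocrystal with the same Frobenius polynomials in $\overline{\Q}_p[T]$. It would be unit root, hence isomorphic to $\cU(\rho)$ by the Chebotarev density theorem, and $\rho$ would not be exotic. So Question 1.1 and both parts of Question 1.2 have negative answers on every $X$.

\num{3.10} We now keep track of ramification. For a $p$-adic character $\chi$ of $\pi$, let $s_n(\chi)$ be the largest total Swan conductor of a complex character of $\pi$ that factors through $\chi$ modulo $p^n$.

From here to the end of the proof of Theorem 3.13, let $X=\A^1_{\F_p}$. Write $v$ for the valuation on $\Z_p$. Let $\Lambda$ be the $\Z_p$-module of reduced series $\lambda=\sum\lambda_it^i$ with $\lambda_i\in\Z_p$ and $\lambda_i\to0$. Artin--Schreier--Witt theory gives an isomorphism
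\begin{equation*}
\Lambda\xrightarrow{\ \sim\ }\mathrm{Hom}(\pi,\Z_p),\qquad\lambda\mapsto\psi_\lambda,\qquad\psi_\lambda(F_x)=\sum_{j=0}^{d_x-1}\lambda(\tilde x^{p^j}),
\end{equation*}
where $\tilde x$ is the Teichm\"uller lift of a geometric point above $x$ (see \cite{KW}). Indeed, $\psi_{t^i}$ is the character attached to the Witt vector $(t^i,0,0,\dots)$. Both modules are $p$-adically complete and torsion free, and the induced map from $\Lambda/p$ to $\mathrm{Hom}(\pi,\F_p)=\F_p[t]/(\mathrm{Fr}-1)\F_p[t]$ is bijective.

For $p\nmid i$, a character of order $p^k$ that factors through $\psi_{t^i}$ has Swan conductor $ip^{k-1}$ \cite{KW}. For $u\in\Z_p^\times$, let $u^{\deg}$ be the constant character $F_x\mapsto u^{d_x}$. If $\chi=u^{\deg}\exp(\psi_\lambda)$ with $\lambda\in p^2\Lambda$, it follows that
\begin{equation}
s_n(\chi)\leq\max\{\,i\,p^{\,n-1-v(\lambda_i)}:\ i\geq1,\ v(\lambda_i)<n\,\},\tag{S}
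\end{equation}
the maximum of the empty set being $0$.

\stat{Definition 3.11.} Let $\chi:\pi\to\Z_p^\times$ be a character and write $\log\chi=\psi_\lambda$. The \emph{decay} of $\chi$ is
\begin{equation*}
c(\chi)=\liminf_{i\to\infty}\frac{v(\lambda_i)}{\log_pi}\in[0,\infty],
\end{equation*}
where $\log_p i$ is the real logarithm to base $p$. This is logarithmic decay as in \cite{DS} and \cite{Wan}, measured on the logarithm of the Frobenius structure.

\stat{Proposition 3.12.} Let $u\in\Z_p^\times$ and $N\geq2$. For each $x$ let $\Omega_x$ be a non-empty subset of the coset $u^{d_x}(1+p^N\Z_p)$. Let $(D_n)_{n\geq N}$ be an unbounded non-decreasing sequence of positive integers, such that $\Omega_x$ meets every class modulo $p^{n+1}$ in that coset whenever $d_x\geq D_n$. Then there is a continuum of characters $\chi=u^{\deg}\exp(\psi_\lambda)$, with $\lambda\in p^N\Lambda$, such that:
\begin{enumerate}
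\item[(a)] $\chi(F_x)\in\Omega_x$ for every $x$;
\item[(b)] if $v(\lambda_i)=n<\infty$, then $i<2p^{D_n}$;
\item[(c)] for any two of them there is a point $y$ at which they differ, while they agree at all $x\neq y$ with $d_x\leq d_y$.
\end{enumerate}

\stat{Proof.} Put $D_{N-1}=0$ and $\chi_N=u^{\deg}$. Suppose that we have a character $\chi_n\equiv\chi_N\pmod{p^N}$, and elements $\omega_x\in\Omega_x$ with $\omega_x\equiv\chi_n(F_x)\pmod{p^n}$ for $d_x\leq D_{n-1}$. Choose elements $\omega_x$ with the same property for $D_{n-1}<d_x\leq D_n$. This is possible for $n=N$ because $\Omega_x$ is not empty, and for $n>N$ because $d_x\geq D_{n-1}$.

By Proposition 2.3 there is a reduced $B_n\in\Z[t]$ of degree less than $2p^{D_n}$ with
\begin{equation*}
\omega_x\equiv\chi_n(F_x)\bigl(1+p^n\psi_{B_n}(F_x)\bigr)\pmod{p^{n+1}}\qquad\text{for }d_x\leq D_n.
\end{equation*}
Put $\chi_{n+1}=\chi_n\exp(p^n\psi_{B_n})$. As $n\geq2$, we have $\chi_{n+1}(F_x)\equiv\omega_x\pmod{p^{n+1}}$ for $d_x\leq D_n$. The limit $\chi$ satisfies $\chi(F_x)=\omega_x$ for all $x$, and $\lambda=\sum_np^nB_n$ satisfies (b).

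For infinitely many $n$ we have $D_n>D_{n-1}$. At each such step fix a point $y$ of degree $D_n$. There are at least two choices for $\omega_y$, which we may vary while keeping all other $\omega_x$ with $d_x\leq D_n$ fixed. This gives a continuum of characters satisfying (c).\qed

\stat{Theorem 3.13.} Let $X=\A^1_{\F_p}$ and let $w\geq1$ be an integer. Let $\mathcal W$ be the set of characters $\chi:\pi\to\Z_p^\times$ such that, for every closed point $x$,
\begin{equation*}
a_x(\chi):=\chi(F_x)+p^{wd_x}\chi(F_x)^{-1}\in\Z\qquad\text{and}\qquad|a_x(\chi)|\leq2p^{wd_x/2}.
\end{equation*}
\begin{enumerate}
\item Only countably many $\chi\in\mathcal W$ have $c(\chi)>w/2$.
\item There is a continuum of exotic $\chi\in\mathcal W$ with $c(\chi)=w/2$ for which the $L$-function of $\cU(\chi)\oplus\cU(\chi)^\vee(-w)$ is transcendental over $\Q(T)$. They can be chosen with $s_n(\chi)=O(p^n)$ if $w\geq2$, and with $s_n(\chi)=O(p^{2n})$ if $w=1$.
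\end{enumerate}

\stat{Proof.} For $Q\in p\Z$, the map $\alpha\mapsto\alpha+Q/\alpha$ is an isometry of the compact space $\Z_p^\times$ into itself, hence a bijection. In particular $a_x(\chi)$ determines $\chi(F_x)$.

(1) Fix a rational number $c>w/2$ and an integer $C\geq0$. Let $\mathcal W(c,C)$ be the set of $\chi\in\mathcal W$ such that $\log\chi=\psi_\lambda$ with $v(\lambda_i)\geq c\log_pi-C$ for all $i\geq1$. Every $\chi$ with $c(\chi)>w/2$ lies in one of these countably many sets. The group $\pi$ has countably many characters modulo any fixed power of $p$. It is therefore enough to show that two members of $\mathcal W(c,C)$ which are congruent modulo a sufficiently high power of $p$ are equal.

Let $\chi,\chi'\in\mathcal W(c,C)$, with series $\lambda,\lambda'$, be congruent modulo $p^n$ but not modulo $p^{n+1}$, where $n\geq3$. By (\textbf{3.10}), $\lambda-\lambda'$ is exactly divisible by $p^n$. The reduction $B$ of $p^{-n}(\lambda-\lambda')$ is a non-zero reduced polynomial. If $t^i$ occurs in $B$ and $i\geq1$, then $v(\lambda_i)\leq n$ or $v(\lambda'_i)\leq n$. Hence
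\begin{equation*}
\deg B<p^L,\qquad L=\lfloor(n+C)/c\rfloor+1.
\end{equation*}
Now let $d_x\leq2(n-3)/w$. The integers $a_x(\chi)$ and $a_x(\chi')$ are congruent modulo $p^n$ and differ by at most $4p^{n-3}<p^n$, so they are equal. Therefore $\chi(F_x)=\chi'(F_x)$, and $\Tr B(x)=0$. Theorem 2.2 gives
\begin{equation*}
\frac{2(n-3)}{w}<L+2\sqrt L+1=\frac nc+O(\sqrt n).
\end{equation*}
Since $2/w>1/c$, this bounds $n$ in terms of $w$, $c$ and $C$.

(2) Let $u\in\Z_p^\times$ be the unit root of $T^2-T+p^w$, and take $N=2$. Let $\Omega_x$ be the set of $\alpha\in u^{d_x}(1+p^2\Z_p)$ such that $\alpha+p^{wd_x}/\alpha$ is an integer of absolute value at most $2p^{wd_x/2}$. It contains $u^{d_x}$. Put $D_n=\lceil2(n+1)/w\rceil$. If $d_x\geq D_n$, the integers in this range represent all classes modulo $p^{n+1}$. By the isometry above, the hypothesis of Proposition 3.12 holds. We obtain a continuum of characters in $\mathcal W$ with
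\begin{equation*}
i=O\bigl(p^{2v(\lambda_i)/w}\bigr)\qquad\text{whenever }\lambda_i\neq0.
\end{equation*}
Thus $c(\chi)\geq w/2$, and the bounds for $s_n(\chi)$ follow from (S).

By Proposition 3.12(c), any two of the $L$-functions differ in the coefficient of $T^{d_y}$ for some $y$. Only countably many series in $\Z[[T]]$ are algebraic over $\Q(T)$. We discard the countably many characters whose $L$-function is algebraic, those with $c(\chi)>w/2$ (by (1)), and those which are not exotic (by Proposition 3.3).\qed

\medskip
The values $\chi(F_x)$ in Theorem 3.13 lie in varying quadratic fields. If they are confined to one number field, a much weaker bound on ramification excludes all exotic characters. We return to an arbitrary curve $X$.

\stat{Theorem 3.14.}
\begin{enumerate}
\item Let $\chi:\pi\to\overline{\Q}_p^\times$ be a character such that $\cU(\chi)$ is of Weil type and all $\chi(F_x)$ lie in a number field $E$. If $\chi(\bar\pi)$ is infinite, there is a $\delta>0$ such that
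\begin{equation*}
\log s_n(\chi)\geq\delta\,p^{\,n/[E:\Q]}\qquad\text{for all large }n.
\end{equation*}
\item On $\A^1_{\F_p}$ there is a continuum of exotic characters as in (1), with $E$ of degree $4$ and $\log s_n(\chi)=O(p^n)$.
\end{enumerate}

\stat{Proof.} (1) The implied constants may depend on $X$ and $\chi$. For $z\in X(\F_{q^d})$ lying over the closed point $x$, put $F_z=F_x^{d/d_x}$. With $a$ and $w$ as in the definition of Weil type, $\alpha=q^{ad}\chi(F_z)$ is an integer of $E$ with $\alpha\bar\alpha=q^{(2a+w)d}$ in every complex embedding. So the ideal $(\alpha)$ divides $q^{(2a+w)d}$. By Kronecker's theorem, this ideal determines $\alpha$ up to a root of unity in $E$. Hence $\chi(F_z)$ takes $O(d^{[E:\Q]})$ values as $z$ runs over $X(\F_{q^d})$.

Let $\Gamma_n$ be the image of $\bar\pi$ under $\chi$ modulo $p^n$. The values of $\chi$ are units in a finite extension of $\Q_p$, so $\log|\Gamma_n|=O(n)$. As $\chi(\bar\pi)$ is infinite, it contains an element of infinite order which is congruent to $1$ modulo $p^2$. Hence $p^n=O(|\Gamma_n|)$.

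Modulo $p^n$, the elements $\chi(F_z)$ with $z\in X(\F_{q^d})$ lie in one coset of $\Gamma_n$. Let $\eta$ be a complex character of $\pi$ which factors through $\chi$ modulo $p^n$ and is non-trivial on $\bar\pi$. Weil's bound gives
\begin{equation*}
\Bigl|\sum_{z\in X(\F_{q^d})}\eta(F_z)\Bigr|\leq(b+s_n(\chi))\,q^{d/2},
\end{equation*}
where $b$ depends only on $X$. By orthogonality, every element of the coset occurs as soon as $|X(\F_{q^d})|>|\Gamma_n|(b+s_n(\chi))q^{d/2}$. This holds for some $d=O(n+\log(2+s_n(\chi)))$. Comparing with the number of values, we get
\begin{equation*}
p^n=O\Bigl(\bigl(n+\log(2+s_n(\chi))\bigr)^{[E:\Q]}\Bigr),
\end{equation*}
which proves (1).

(2) Choose distinct imaginary quadratic fields $E_1,E_2\subset\Q_p$. For a suitable common $w\geq1$ there are integers $\varpi_i\in E_i$ of norm $p^w$ which are units in $\Z_p$: take generators of the $w$-th powers of the primes above $p$ that do not correspond to the embeddings. No positive power of $\varpi_1$ is rational, so $\theta=\varpi_2/\varpi_1$ has infinite order. After raising both $\varpi_i$ to the same power, we may assume that $v(\theta-1)=N\geq2$. Put
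\begin{equation*}
\Omega_x=\{\varpi_1^{d_x-j}\varpi_2^{\,j}:0\leq j\leq d_x\}=\{\varpi_1^{d_x}\theta^j:0\leq j\leq d_x\}.
\end{equation*}
Its elements are integers of $E_1E_2$, all of whose conjugates have absolute value $p^{wd_x/2}$. Since $\theta$ topologically generates $1+p^N\Z_p$, Proposition 3.12 applies with $u=\varpi_1$ and $D_n=p^{n+1-N}$. By (S), the resulting characters have $s_n(\chi)\leq2p^{D_n+n}$. By Proposition 3.3, all but countably many are exotic.\qed

\head{\S4. Abelian varieties and $p$-divisible groups}

Let $X$ be as in \S1. A representation $\rho:\pi\to\GL_g(\Z_p)$ is the Tate module of an \'etale $p$-divisible group $\mathcal H_\rho$ on $X$. Let $\cG_\rho$ be the product of $\mathcal H_\rho$ and its Cartier dual. It is ordinary, of height $2g$ and dimension $g$, and its Dieudonn\'e isocrystal is
\begin{equation*}
\cE_\rho=\cU(\rho)\oplus\cU(\rho)^\vee(-1).
\end{equation*}

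Write $P_\gamma$ for the characteristic polynomial of a matrix $\gamma$. Let $\Omega_x$ be the set of semisimple $\gamma\in\GL_g(\Z_p)$ such that $P_\gamma\cdot P_{q_x\gamma^{-1}}$ lies in $\Z[T]$ and has all its complex roots of absolute value $\sqrt{q_x}$. This product is then an ordinary Weil polynomial. By Honda--Tate theory (see \cite{Del}, \cite[\S3]{Howe}), it is the Frobenius polynomial of an ordinary abelian variety $A$ of dimension $g$ over the residue field $k(x)$.

Suppose that $\rho(F_x)=\gamma\in\Omega_x$. Frobenius acts semisimply on the \'etale $p$-adic Tate module of $A$, with characteristic polynomial $P_\gamma$, and $A$ is isogenous to its dual. The connected-\'etale sequence of $A[p^\infty]$ splits over $k(x)$. So there is an isogeny from $A[p^\infty]$ to the fibre $\cG_{\rho,x}$. The quotient of $A$ by the kernel of this isogeny is an abelian variety whose $p$-divisible group is isomorphic to $\cG_{\rho,x}$.

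\stat{Theorem 4.1.} For every $g\geq1$ there is a continuum of pairwise non-isogenous $p$-divisible groups $\cG$ on $X$, of height $2g$ and dimension $g$, with the following properties.
\begin{enumerate}
\item[(a)] For every closed point $x$, the fibre $\cG_x$ is the $p$-divisible group of an ordinary abelian variety over $k(x)$.
\item[(b)] The geometric monodromy of the \'etale part of $\cG$ is open in $\GL_g(\Z_p)$.
\item[(c)] The $L$-function of the Dieudonn\'e isocrystal of $\cG$ lies in $\Z[[T]]$ and is transcendental over $\Q(T)$. In particular, this isocrystal has no companion on any dense open subset of $X$.
\item[(d)] For every non-constant morphism $f:C\to X$ from a smooth connected curve and every abelian scheme $B$ over $C$, there is no non-zero homomorphism between $f^*\cG$ and $B[p^\infty]$ in either direction.
\end{enumerate}

\stat{Proof.} We first check that $(\Omega_x)$ is eventually dense. A given class in $\GL_g(\Z/p^n)$ has a lift $\gamma_0$ with distinct eigenvalues. The map $\gamma\mapsto P_\gamma$ is a submersion at $\gamma_0$. So there is an $M\geq1$ such that every monic polynomial of degree $g$ congruent to $P_{\gamma_0}$ modulo $p^M$ equals $P_\gamma$ for some $\gamma\equiv\gamma_0\pmod{p^n}$ with distinct eigenvalues. Fix such a polynomial $h$ with coefficients in $\Z$. For $Q=q_x$, put
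\begin{equation*}
\Phi(T)=T^g\bigl(h(T)+h(Q/T)-h(0)\bigr)\in\Z[T].
\end{equation*}
It is monic of degree $2g$, its roots are permuted by $\alpha\mapsto Q/\alpha$, and $\Phi\equiv T^gh(T)\pmod Q$.

On the circle $T=\sqrt Q\,e^{i\vartheta}$, the function $T^{-g}\Phi(T)$ is real and equal to
\begin{equation*}
2Q^{g/2}\cos(g\vartheta)+O(Q^{(g-1)/2}),
\end{equation*}
with an implied constant depending only on $h$. For large $Q$ it changes sign $2g$ times, so all roots of $\Phi$ lie on this circle. As $h(0)$ is a $p$-adic unit, Hensel's lemma gives a monic factor $\Phi_1\in\Z_p[T]$ of $\Phi$, of degree $g$, with $\Phi_1\equiv h\pmod Q$. Its roots are the unit roots of $\Phi$. If also $p^M\mid Q$, then $\Phi_1=P_\gamma$ for a semisimple $\gamma$ in the given class, and $\Phi=P_\gamma P_{Q\gamma^{-1}}$. Thus the class meets $\Omega_x$ for all but finitely many $x$, as required.

Let $u$ be the unit root of $T^2-T+q$. The scalar matrix $u^{d_x}$ lies in $\Omega_x$, so the reduction modulo $p$ of the constant representation $F_x\mapsto u^{d_x}$ is admissible. Let $R$ be the set of lifts given by Theorem 3.7. For $\rho\in R$, the group $\cG_\rho$ satisfies (a) by the discussion before the theorem, and (b) by Theorem 3.7(b).

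Let $\rho\neq\rho'$ be in $R$, and let $n$ and $y$ be as in Theorem 3.7(c). The trace of Frobenius on $\cE_\rho$ at $y$ is congruent to $\tr\rho(F_y)$ modulo $q_y$, and likewise for $\rho'$. As $\tr\xi_1=1$ and $p^{n+1}\mid q_y$, these two traces differ. The Euler factors agree at all other points of degree at most $d_y$. Hence $L(\cE_\rho,T)$ and $L(\cE_{\rho'},T)$ differ in the coefficient of $T^{d_y}$. So the groups $\cG_\rho$ are pairwise non-isogenous, and all but countably many have transcendental $L$-functions. Removing finitely many Euler factors preserves transcendence, which gives (c).

Finally, the Dieudonn\'e isocrystal of an abelian scheme is overconvergent (\'Etesse \cite{Et}). A non-zero homomorphism as in (d) would make $f^*\cU(\rho)$ or $f^*\cU(\rho)^\vee(-1)$ a subquotient of it, since both are irreducible. Overconvergent $F$-isocrystals are stable under duals and twists, so in either case $\rho$ would not be exotic. This contradicts Theorem 3.7(d).\qed

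\end{document}
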